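\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{motivating-example}{Motivating Example}
\newtheorem*{convention}{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{operation}{Operation}
\newtheorem{construction}{Construction}

\begin{document}

\title{Computing Real Numbers with Large-Population Protocols from Every Initial Configuration}
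\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Huls showed that large-population protocols (LPPs) compute the same numbers in $[0,1]$ as bounded general-purpose analog computers (GPACs) and chemical reaction networks (CRNs). Their protocols must start from prescribed proportions, and the population size $N$ must tend to infinity before time does.

We remove both restrictions. For each such number $\alpha$ we construct a deterministic finite-state protocol whose marked proportion, from \emph{every} initial configuration and at \emph{each} time after $O(\log N)$, is close to $\alpha$ with high probability. The numbers obtained are exactly the limit-computable ones. The time bound is optimal: time $o(\log N)$ is possible if and only if $\alpha$ is algebraic. For real-time computable numbers the error is polynomially small in $N$. For $\pi/4$, $1/e$ and Catalan's constant it can be made $O(N^{-1/2+\eta})$ for any $\eta>0$, and the exponent $1/2$ cannot be improved. From almost every vector of initial proportions, $N$ and time may tend to infinity in any manner, and exponential convergence of the GPAC is preserved.
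\end{abstract}

\section{Introduction}

\subsection{GPAC/CRN Computable Numbers}
Shannon's general-purpose analog computer \cite{Shannon} is described by a polynomial initial value problem
\begin{equation}\label{eq:gpac}
x'=p(x),\qquad x(0)\in\mathbb{Q}^n,
\end{equation}
where $p$ has rational coefficients. It \emph{computes} $\alpha$ if $x_1(t)\to\alpha$ as $t\to\infty$, and it is \emph{bounded} if its solution is. We measure its speed by the \emph{error function}
\[
E(s)=e^{-s}+\sup_{t\ge s}|x_1(t)-\alpha|.
\]
A bounded GPAC works in \emph{real time} if $E$ decays exponentially. GPACs and CRNs compute the same numbers in real time, among them $e$ and $\pi$ \cite{HKLLL,HKL}. We call a GPAC \emph{tame} if its whole solution converges exponentially fast to an equilibrium at which the Jacobian has no eigenvalue with positive real part. The usual systems for $\pi/4$ and $1/e$ are tame.

\subsection{Large-Population Protocols}
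In a population protocol, $N$ finite-state agents meet in random pairs and change state. Some states are marked. We write $Y^N(t)$ for the proportion of marked agents at parallel time $t$, and $Y^\infty(t)$ for the same quantity in the limiting ODE. Bournez, Fraigniaud and Koegler \cite{BFK} asked whether this proportion can tend to $\pi/4$. They required the ODE to have finitely many equilibria, and found that the limit must then be algebraic.

Huang and Huls \cite{HH} allowed a continuum of equilibria. Their main theorem says that every number in $[0,1]$ computed by a bounded GPAC is $\lim_t Y^\infty(t)$ for a suitable protocol and suitable rational initial proportions. Chen and Huang \cite{Ripple} formalized the proof and repaired a step in it. The theorem has two limitations. The limit depends on the initial proportions. Also, nothing is claimed about a fixed population that runs for a long time, and such a population is free to drift along the continuum of equilibria.

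At first sight the dependence on initial values cannot be avoided. The ODE of any protocol has an equilibrium with algebraic coordinates, and a solution that starts there never computes $\pi/4$. A finite population, however, does not stay at an unstable equilibrium.

\begin{motivating-example}
Consider the following system, with indices modulo $4$:
\begin{equation}\label{eq:clock}
u_i'=u_i\,\bigl(1-u_i^2-2u_{i+1}^2-4u_{i+2}^2\bigr).
\end{equation}
Its variables take turns at being close to $\pm1$. During the turn of $u_i$, the variable $u_{i+1}$ grows exponentially and the other two decay. Suppose that each $u_i$ is a difference of proportions among $N$ agents. Then it fluctuates by about $N^{-1/2}$ around zero, so a turn should last about $\frac12\log N$. Moreover, the turns of $u_1$ and $u_3$ do not overlap. We may therefore reset a computation during the turn of $u_1$, run it during the turn of $u_3$, and refresh the answer before it has time to drift.
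\end{motivating-example}

\subsection{Computing from Every Initial Configuration}
We say that a protocol \emph{self-stabilizes} to $\alpha$ if, for large $N$, its marked proportion is concentrated near $\alpha$ at all late times, whatever the initial configuration (Definition~\ref{def:ss}). A real number is \emph{limit computable} if it is the limit of a computable sequence of rationals.

\begin{main-theorem}
Self-stabilizing protocols, LPPs and bounded GPACs compute the same numbers in $[0,1]$, namely the limit-computable ones. If a bounded GPAC computes $\alpha\in[0,1]$ with error function $E$, then there are a deterministic protocol and constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] For every $N$, every initial configuration and every $t\ge C\log N$,
\[
|Y^N(t)-\alpha|\le C\,E(c\log N)\quad\text{with probability at least }1-CN^{-c}.
\]
\item[(b)] There is an open set $\cG$ of configurations, of full measure, such that for initial configurations in any compact $\cK\subset\cG$, all $N\le\infty$ and all $t\ge0$,
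\[
\EE|Y^N(t)-\alpha|\le C_\cK\,E\bigl(c\min\{t,\log N\}\bigr).
\]
\item[(c)] If the GPAC is tame and $\eta>0$ is given, the protocol can be chosen so that the error in (a) is at most $CN^{-1/2+\eta}$.
\end{enumerate}
Self-stabilization to $\alpha$ in time $o(\log N)$ is possible if and only if $\alpha$ is algebraic. For $0<\alpha<1$, no self-stabilizing protocol has error $o(N^{-1/2})$.
\end{main-theorem}

Part (a) shows that a proportion $\pi/4$ can be maintained with no initialization at all. Part (b) answers the questions on convergence rate and stochastic behavior raised in the conclusion of \cite{HH}. We also answer the question there about a single marked state (Corollary~\ref{cor:one}).

\subsubsection*{Related work:}
The closest finite-population result that we know is in \cite[Section 3.6]{Ripple}. It follows a correctly initialized protocol for time $O(\log N)$, under additional hypotheses. Concentration at later times is left there as an assumption. Chen and Huang also showed that unbounded GPACs compute no more numbers than bounded ones \cite{BAC}. Fletcher et al.\ \cite{FKLNR} proved that exponentially stable equilibria yield only algebraic numbers. In our protocols the output converges while the configuration keeps moving.

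Several ingredients have precedents. System \eqref{eq:clock} is a heteroclinic cycle of the kind studied in \cite{ML,GH}. That small noise produces logarithmic passage times is known for diffusions \cite{Kifer,SH}. Oscillators driven by a small control population serve as protocol clocks in \cite{DK,KU}. Clocks that recover from any configuration appear in \cite{BBHK}, with $O(\log N)$ states, and in \cite{Buffers}. Bournez, Gra\c{c}a and Pouly \cite{BGP} make polynomial ODEs robust by restarting them and sampling the result, using exactly generated timing functions. Our last stage builds on the product protocols of \cite{HH}, the polynomial urn rules of \cite{AG}, and the decay of correlations under recombination \cite{Geiringer}. Using an agent's role in an interaction as a coin is also a known device \cite{Sudo}.

\medskip
Section~\ref{sec:prelim} contains the definitions, the description of the class of numbers, and the lower bounds. Section~\ref{sec:main} gives the construction in four stages, then its analysis and corollaries. Section~\ref{sec:concl} lists what remains open.

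\section{Preliminaries}\label{sec:prelim}

\subsection{Population Protocols and Their ODEs}

\begin{convention}
The letters $c,C$ denote positive constants that may change from line to line. They may depend on the GPAC and the protocol, but not on $N$, on time, or on the initial configuration. An \emph{absolute} constant depends on nothing. Norms are Euclidean unless stated otherwise. Differential inequalities for Lipschitz functions are meant almost everywhere.
\end{convention}

A \emph{deterministic protocol} has a finite state set $Q$, a subset of marked states, and one rule $(q_1,q_2)\to(q_3,q_4)$ for each ordered pair of states. In a \emph{probabilistic protocol} (PLPP) the output pair is drawn with rational probabilities. In a population of $N\ge2$ agents, each ordered pair of distinct agents interacts at rate $1/(N-1)$. The \emph{configuration} $\mu^N(t)$ is the vector of proportions, a point of the probability simplex $\Delta\subset\R^Q$. The \emph{balance equation} is
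\[
\mu'=b(\mu)=\sum_{q_1,q_2}\mu_{q_1}\mu_{q_2}\,\EE\bigl[\be_{q_3}+\be_{q_4}-\be_{q_1}-\be_{q_2}\bigr],
\]
and $\mu^\infty(t)$ denotes its solution.

\begin{observation}[Kurtz \cite{Kurtz}]\label{obs:kurtz}
The chain $\mu^N$ makes jumps of size $O(1/N)$ at total rate $O(N)$, and its drift is $b+O(1/N)$. Hence, for smooth $\varphi$, its generator satisfies $\cL\varphi=D\varphi\cdot b+O(1/N)$. By Doob's inequality, the martingale
\[
M^\varphi(t)=\varphi(\mu^N(t))-\varphi(\mu^N(0))-\int_0^t\cL\varphi(\mu^N(s))\,ds
\]
satisfies $\EE\sup_{t\le T}|M^\varphi(t)|^2\le CT/N$. Gronwall's inequality then gives
\begin{equation}\label{eq:kurtz}
\EE\sup_{t\le T}|\mu^N(t)-\mu^\infty(t)|^2\le Ce^{CT}\bigl(|\mu^N(0)-\mu^\infty(0)|^2+1/N\bigr).
\end{equation}
\end{observation}

\begin{definition}
A vector field $G$ on $\R^n$ is \emph{inward} if $w_iG_i(w)<0$ whenever $w\in[-2,2]^n$ and $|w_i|=2$. A \emph{$\delta$-solution} of $w'=G(w)$ is a Lipschitz path in $[-3,3]^n$ with $|w'-G(w)|\le\delta$.
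\end{definition}

\subsection{LPP-Computable Numbers and Self-Stabilization}
As in \cite{HH}, a number $\alpha$ is \emph{LPP-computable} if $Y^\infty(t)\to\alpha$ for some protocol and some rational initial configuration.

\begin{definition}\label{def:ss}
A protocol \emph{self-stabilizes to $\alpha$ in time $T_N$} if
\[
\lim_{N\to\infty}\ \sup_{\mu^N(0)}\ \sup_{t\ge T_N}\ \EE|Y^N(t)-\alpha|=0.
\]
It \emph{self-stabilizes to $\alpha$} if this holds for some finite times $T_N$.
\end{definition}

One cannot ask that $Y^N$ stay near $\alpha\in(0,1)$ forever. The marked agents form a large population by themselves, so interactions among them alone can take $Y^N$ from about $\alpha$ to about $\alpha^2$.

\subsection{Basic Results}

\subsubsection{The Class of Numbers}

\begin{lemma}\label{lem:class}
A number $\alpha\in[0,1]$ is computed by a bounded GPAC if and only if it is limit computable. If $\alpha$ is LPP-computable, or if some protocol self-stabilizes to $\alpha$, then $\alpha$ is limit computable.
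\end{lemma}

\begin{proof}
For a bounded GPAC, Euler's method computes $x_1(k)$ to within $1/k$. The same holds for $Y^\infty(k)$. For a self-stabilizing protocol, start all agents in one fixed state. Then $\lim_t\EE Y^N(t)$ is a rational number computable from $N$ by linear algebra, and it tends to $\alpha$.

For the converse we use the two-step iteration of \cite{Branicky,GCB}, arranged so that all data are rational. Let $\alpha_k\to\alpha$ be computable rationals in $[0,1]$. Take a counter machine whose first two counters are never decreased and hold $\lfloor\alpha_1+\dots+\alpha_k\rfloor$ and $k$ after its $k$-th round. Their ratio tends to $\alpha$. Let the vector $n_j$ list the counters and the indicators of the control states after $j$ steps. The increment $n_{j+1}-n_j$ has entries in $\{-1,0,1\}$. It equals $P(\mathbf 1[n_j\ge1])$ for an integer polynomial map $P$, where scalar functions act coordinatewise.

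For a large integer $K$, put $S(v)=1/(1+e^{-Kv})$ and consider
\begin{gather*}
y'=KS(-\sin t-\tfrac12)\,(z-y),\qquad z'=KS(\sin t-\tfrac12)\,(\Psi(y)-z),\\
\Psi(y)=y-\sin y+\tfrac{25}4P(S(y-3)).
\end{gather*}
We use the maximum norm. If $y$ is within $\frac12$ of $2\pi n_j$, then $\Psi(y)$ is within
\[
\tfrac1{48}+|2\pi-\tfrac{25}4|+o(1)<\tfrac1{10}
\]
of $2\pi n_{j+1}$. Here and below, $o(1)$ refers to $K\to\infty$ and is uniform in $j$.

Suppose that $y$ and $z$ are within $\frac15$ of $2\pi n_j$ at time $2\pi j$. During the next half period the gain in the equation for $y$ is at most $Ke^{-K/2}$, while the gain for $z$ has integral at least $K$. So $y$ moves by $o(1)$, and $z$ ends within $\frac1{10}+o(1)$ of $2\pi n_{j+1}$. In the second half period the gains are exchanged. Since $\Psi(y)-y$ is bounded, $z$ moves by $o(1)$ and $y$ ends within $o(1)$ of $z$. The supposition thus passes from $j$ to $j+1$. We choose rational $y(0),z(0)$ that satisfy it for $j=0$. Then $y_2\to\infty$ and $y_1/y_2\to\alpha$, so the solution of $x_1'=y_1-y_2x_1$, $x_1(0)=0$, tends to $\alpha$.

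Adjoining the sines, cosines and sigmoids as variables gives a polynomial system $x'=p(x)$ with rational coefficients. Add a very small constant to the argument of each sigmoid and of each pair $(\sin y_i,\cos y_i)$, chosen to make their initial values rational. This changes neither $p$ nor the validity of the estimates.

Finally we bound the variables, in the manner of \cite{BAC}. Put $s=1/(1+|x|^2)$ and $v=sx$. Then $s^{\deg p}p(x)$ is a polynomial $\hat p(s,v)$. After slowing time by the factor $s^{\deg p}$ we have
\[
s'=-2s\langle v,\hat p\rangle,\qquad v'=s\hat p-2\langle v,\hat p\rangle v,\qquad x_1'=\hat p_1 .
\]
The factor is continuous with values in $(0,1]$, so the time change maps $[0,\infty)$ onto itself. This is a bounded GPAC computing $\alpha$.
\end{proof}

\subsubsection{Lower Bounds on Time and Error}

\begin{lemma}\label{lem:lower}
Let a protocol self-stabilize to $\alpha\in(0,1)$ in time $T_N$. For all large $N$:
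\begin{enumerate}
\item[(i)] if $\alpha$ is transcendental, then $T_N\ge c\log N$;
\item[(ii)] from some initial configuration, $\PP(|Y^N(t)-\alpha|\ge cN^{-1/2})\ge c$ for all $t\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\mu\mapsto\mu+b(\mu)/2$ sends $\Delta$ to itself, so $b$ has a zero in $\Delta$ by Brouwer's theorem. By Tarski's transfer principle it has a zero with algebraic coordinates, whose marked mass therefore differs from $\alpha$. By \eqref{eq:kurtz}, a population started within $O(1/N)$ of this zero is still within $o(1)$ of it, in mean square, at time $c\log N$.

(ii) Call a set of states \emph{closed} if rules with both inputs in it have both outputs in it. Start all agents in a minimal nonempty closed set $S$. As $0<\alpha<1$, the set $S$ has both marked and unmarked states. Its marked states do not form a closed set, so some rule with inputs in $S$ changes $Y^N$. By minimality, every solution of the balance equation supported on $S$ gives positive mass to each state of $S$ at time $1$. By compactness these masses are uniformly bounded below. By \eqref{eq:kurtz} and the Markov property, at any time $\ge1$ all states of $S$ have proportion at least $c$, with probability at least $\frac12$.

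Let $s\in(0,1)$ be a small constant, and condition on such a configuration at time $t-s$. Comparing with the solution of the balance equation from that configuration, write $Y^N(t)-\alpha=a+M+R$. Here $a$ is deterministic, $M$ is the martingale increment, and $R$ is the integrated difference of the drifts. For large $N$, with constants independent of $s$,
\[
\EE M^2\ge cs/N,\qquad \EE M^4\le C(s/N)^2,\qquad \EE R^2\le Cs^2/N.
\]
The first bound holds because the rule above fires at expected rate at least $cN$. The second is the Burkholder--Rosenthal inequality, and the third follows from \eqref{eq:kurtz}. Hence $\EE(a+M)^4\le C(\EE(a+M)^2)^2$, and the Paley--Zygmund inequality gives $\PP(|a+M|\ge2c\sqrt{s/N})\ge c$. On the other hand $\PP(|R|\ge c\sqrt{s/N})\le Cs$. Take $s$ small.
\end{proof}

\section{Translating Bounded GPACs into Self-Stabilizing Protocols}\label{sec:main}

\subsection{Construction Overview}
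One-state protocols handle $\alpha=0$ and $\alpha=1$, so we assume $0<\alpha<1$.
\begin{itemize}
\item Input: a bounded GPAC that computes $\alpha$ with error function $E$.
\item Stage 1 turns it into a flow on spheres, where a value can be stored.
\item Stage 2 supplies a clock, which is system \eqref{eq:clock}.
\item Stage 3 combines the two into an inward system that restarts itself.
\item Stage 4 turns any inward system into a deterministic protocol.
\end{itemize}
The first three stages treat the randomness of the population as an arbitrary small perturbation. Section~\ref{sec:analysis} then uses the randomness to show that the clock cannot stall.

\subsection{Basic Operations}

\begin{operation}[Restoring]\label{op:restore}
Let $r(v)=(1-|v|^2)v$. If the variables are divided into blocks, $r$ acts on each block separately. This field is inward, and it vanishes when every block is a unit vector. Since $|v|^2v$ is the gradient of a convex function,
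\begin{equation}\label{eq:onesided}
\langle v-\tilde v,\ r(v)-r(\tilde v)\rangle\le|v-\tilde v|^2.
\end{equation}
For a unit vector $a^*\in\R^2$ and $0<R\le\frac12$, take orthonormal coordinates with $a^*=(1,0)$ and define the trapezoid
\[
S_R=\{v:\ |v_1-1|\le R,\ |v_2|\le2Rv_1\}.
\]
It contains the disc of radius $R$ about $a^*$ and lies in the disc of radius $4R$. The flow of $r$ moves points along rays toward the unit circle. As $(1-R)^2(1+4R^2)\le1$, the set $S_R$ is forward invariant under this flow.
\end{operation}

\begin{operation}[Sample and hold]\label{op:hold}
Let $S$ be closed, convex and forward invariant under $r$. Suppose that a register $v$ follows a source $\tilde v(t)$ through a gate $g(t)\ge0$, in the sense that
\[
|v'-g\,(\tilde v-v)-\varepsilon r(v)|\le\zeta\quad\text{on }[0,T].
\]
Then
\begin{equation}\label{eq:hold}
\dist(v(T),S)\le e^{\varepsilon T}\Bigl(e^{-\int_0^Tg}\dist(v(0),S)+\sup_{g(t)>0}\dist(\tilde v(t),S)+\zeta T\Bigr).
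\end{equation}
Indeed, suppose $D=\dist(v,S)>0$. Let $\bar v$ be the nearest point of $S$ and put $\mathbf n=(v-\bar v)/D$. Convexity gives $\langle\mathbf n,\tilde v-v\rangle\le\dist(\tilde v,S)-D$. Invariance gives $\langle\mathbf n,r(\bar v)\rangle\le0$, so $\langle\mathbf n,r(v)\rangle\le D$ by \eqref{eq:onesided}. Therefore $D'\le(\varepsilon-g)D+g\dist(\tilde v,S)+\zeta$, which integrates to \eqref{eq:hold}.
\end{operation}

\subsection{Stage 1: Conversion to a Flow on Spheres}
Choose rationals $\alpha_0$ and $\theta>0$ with $[\alpha_0-2\theta,\alpha_0+2\theta]\subset(0,1)$ and $|\alpha-\alpha_0|<\theta$. Put $\beta=(\alpha-\alpha_0)/\theta$ and $a^*=(\beta,\sqrt{1-\beta^2})$.

\begin{lemma}\label{lem:sphere}
There are a rational point $x^0$ and an inward polynomial field $f$ with rational coefficients, in two blocks of variables of which the first is $a\in\R^2$, with the following properties. Both blocks of the solution $\hat x$ of $x'=f(x)$, $x(0)=x^0$, are unit vectors at all times. For some $c_0>0$,
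\[
|\hat a(\tau)-a^*|\le CE(2c_0\tau).
\]
If the GPAC is tame, then $\hat x$ converges to a point $x^*$ at which $Df$ has no eigenvalue with positive real part.
\end{lemma}

\begin{proof}
After a rational affine change of variables, the GPAC reads $\xi'=p(\xi)$ with $\xi(0)=0$ and $|\xi|\le\frac12$. The quantity $(x_1-\alpha_0)/\theta$ becomes an affine function $\psi(\xi)$. Take the blocks $a=(a_1,a_2)$ and $(\xi_0,\xi)$, with initial values $(0,1)$ and $(1,0)$, and let $f_0$ be the field
\begin{align*}
a_1'&=a_2^2\,(\psi(\xi)-a_1),& \xi_0'&=-\langle\xi,p(\xi)\rangle,\\
a_2'&=-a_1a_2\,(\psi(\xi)-a_1),& \xi'&=\xi_0\,p(\xi).
\end{align*}
The first block plays the role of the saturating filter in \cite{Ripple}. Both blocks keep norm one. Thus $\frac12\le\xi_0\le1$, and $|\psi(\xi(\tau))-\beta|\le CE(\tau/2)$.

We have $a=(\tanh\phi,1/\cosh\phi)$, where $\phi'=\psi(\xi)-\tanh\phi$. Since $\psi(\xi)\to\beta\in(-1,1)$, the function $\phi$ is bounded. With $\tanh\phi^*=\beta$ it follows that $|\phi-\phi^*|'\le-c|\phi-\phi^*|+CE(\tau/2)$. This gives the stated rate.

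Let $f=f_0+Ar$, with the integer $A$ so large that $f$ is inward. The solution is unchanged. In the tame case it converges. Along the product of spheres, in the coordinates $(a_1,\xi)$, the Jacobian at the limit is block triangular. Its eigenvalues are $-(1-\beta^2)$ and positive multiples of those of $Dp$. The two transverse eigenvalues equal $-2A$.
\end{proof}

\subsection{Stage 2: A Clock}
Write \eqref{eq:clock} as $u_i'=\ell_iu_i$, where $s_i=u_i^2$ and $\ell_i=1-s_i-2s_{i+1}-4s_{i+2}$. This field is inward, and $-62\le\ell_i\le1$ on $[-3,3]^4$. Put
\[
\Lambda(u)=\tfrac14(1-|u|^2)^2+\tfrac32(s_1s_3+s_2s_4).
\]
Then $\ell_iu_i=-\partial_i\Lambda+u_i(s_{i-1}-s_{i+1})$. The second term preserves $|u|^2$, $u_1u_3$ and $u_2u_4$. So every $\delta$-solution satisfies
\begin{equation}\label{eq:lyap}
\Lambda'\le-|\nabla\Lambda|^2+C\delta.
\end{equation}

At a critical point of $\Lambda$ we have $3s_{i+2}=1-|u|^2$ whenever $u_i\ne0$. Hence the critical points with $\Lambda>0$ are those in the first three rows below, and all of them are equilibria. The set $\{\Lambda=0\}$ is the union of the unit circles in the four planes $(u_i,u_{i+1})$. On such a circle, $s_{i+1}'=-s_i'=2s_is_{i+1}$. The clock therefore has exactly the following equilibria.
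\[
\begin{array}{l|l}
\text{equilibrium}&\text{eigenvalues}\\\hline
u=0&1,\ 1,\ 1,\ 1\\
s_i=s_{i+2}=1/5,\ s_{i\pm1}=0&-2,\ 6/5,\ 3/5,\ 3/5\\
s_1=s_2=s_3=s_4=1/7&-2,\ -6/7,\ (6\pm4\sqrt{-1})/7\\
u=\pm\be_i&-3,\ -2,\ -1,\ 1
\end{array}
\]
Each is hyperbolic and unstable, and every unstable eigenvalue has real part greater than $\frac12$.

Let $\Omega=\{\Lambda<\Lambda_0\}$. We call $\{u\in\Omega:s_i\ge0.9\}$ \emph{cap $i$}.

\begin{lemma}\label{lem:clock}
There are absolute constants $\Lambda_0,\delta_0,C>0$ such that the following holds for $0<\delta\le\delta_0$. A $\delta$-solution that starts in $\Omega$ stays there, visits the caps in cyclic order, and is never outside the caps for more than $10$ consecutive time units.

Let $t_k$ be the successive entry times, numbered so that cap $k$ (mod $4$) is entered at $t_k$. Call $[t_k,t_{k+1}]$ \emph{phase $k$}, and let $T_k$ be its length.
\begin{enumerate}
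\item[(i)] If $u$ is in cap $i$ throughout $[t_-,t_+]$, then on this interval
\begin{align*}
|u_{i+1}(t)|&\le C\bigl(e^{-(t_+-t)/2}+\delta\bigr),\\
\dist(u(t),\{\pm\be_i\})&\le C\bigl(e^{-(t-t_-)/2}+e^{-(t_+-t)/2}+\delta\bigr).
\end{align*}
\item[(ii)] $T_k\ge\min\{t_k-t_j,\ \frac12\log(1/\delta)\}$ for $j\le k$.
\item[(iii)] If $T_{k-1},T_{k+1}\ge m\ge20$, then $|u_{k+2}|\le C(e^{-m/4}+\delta)$ between the midpoints of phases $k-1$ and $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda_0$ small and then $\delta_0$ small. The level $\{\Lambda=\Lambda_0\}$ contains no critical point, so $\Omega$ is invariant by \eqref{eq:lyap}. The part of $\Omega$ where all $s_j\le0.9$ splits into four pieces, close to the disjoint compact sets $\{\Lambda=0,\ s_i\ge0.1,\ s_{i+1}\ge0.1\}$. The $i$-th piece meets only caps $i$ and $i+1$, and on it $s_i'\le-0.1$ and $s_{i+1}'\ge0.1$. This proves the opening assertions. We may assume $|u|^2\le1.01$ in $\Omega$. In cap $i$ we then have
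\begin{equation}\label{eq:rates}
\ell_{i+1}\ge\tfrac12,\qquad\ell_{i-1}\le-\tfrac12,\qquad\ell_{i+2}\le-\tfrac52.
\end{equation}
The constants $C$ below do not depend on $\Lambda_0$ or $\delta_0$.

(i) Using \eqref{eq:rates}, integrate the equation for $u_{i+1}$ backward from $t_+$, and those for $u_{i-1},u_{i+2}$ forward from $t_-$. Then integrate
\[
(1-s_i)'=-2s_i(1-s_i)+O(s_{i+1}+s_{i+2}+\delta)
\]
forward from $t_-$.

(ii) The variable $s_{k+1}$ reaches $0.9$ at time $t_{k+1}$, and $\ell_{k+1}\le1$. So
\[
T_k\ge-\log(|u_{k+1}(t_k)|+\delta)-1.
\]
At time $t_k$ we have $s_{k-1}\ge0.05$, and hence $s_{k+1}\le14\Lambda_0$. Thus all phases are as long as we wish if $\Lambda_0,\delta_0$ are small. By \eqref{eq:rates}, $|u_{k+2}(t_{k+1})|\le C(e^{-5T_k/2}+\delta)$. Consequently
\[
T_{k+1}\ge\min\{\tfrac52T_k,\log(1/\delta)\}-C\ge\min\{2T_k,\tfrac12\log(1/\delta)\},
\]
and (ii) follows by induction on $k\ge j$.

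(iii) During phases $k-1$ and $k$ we have $\ell_{k+2}\le-\frac12$, except for at most $20$ time units. This gives the bound up to time $t_{k+1}$. In the first half of phase $k+1$ it follows from the first inequality of (i).
\end{proof}

\subsection{Stage 3: Conversion to a Self-Restarting System}
Let $K\ge1$ be an integer, let $\lambda,\varepsilon>0$ be rational, and define the gates $g_i=(2u_i^2)^K$. To the clock we add the variables $x$ of Stage 1, with first block $a$, two registers $z,y\in\R^2$, and an output $o\in\R$:
\begin{equation}\label{eq:system}
\begin{aligned}
x'&=g_1\,(x^0-x)+\lambda g_3\,f(x)+\varepsilon r(x),\\
z'&=g_3\,(a-z)+\varepsilon r(z),\\
y'&=g_1\,(z-y)+\varepsilon r(y),\\
o'&=K\bigl(4(\alpha_0+\theta y_1)-2-o\bigr).
\end{aligned}
\end{equation}
Write $w'=G(w)$ for \eqref{eq:clock} and \eqref{eq:system} together. The field $G$ is inward: no gated term points outward, $r$ is inward, and $0<\alpha_0+\theta y_1<1$ on the cube.

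\begin{lemma}\label{lem:restart}
Given $K$, $B\ge1$ and $\chi>0$, one can choose $\lambda,\varepsilon$ so that the following holds. Let $w$ be a $\delta$-solution, $\delta\le\delta_0$, during phases $k-12,\dots,k+2$, and let all these phases have lengths in $[m,Bm]$. Then throughout phase $k$,
\[
\Bigl|\frac{2+o}4-\alpha\Bigr|\le C\Bigl(E(c_0\lambda Km)+e^{\chi m}\bigl(\delta+e^{-Km/4}\bigr)\Bigr),
\]
with $C$ independent of $m$ and $\delta$. If the GPAC is tame, one can take $\lambda=1$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Put $\zeta=\delta+e^{-Km/4}$ and $\kappa=\chi/(50B)$. We will take $\varepsilon\le\kappa/2$.

Let $I_j$ be the interval between the midpoints of phases $j-1$ and $j+1$. Call it a \emph{reset interval} if $j\equiv1$, and a \emph{run interval} if $j\equiv3\pmod4$. These intervals follow one another without gaps. By Lemma~\ref{lem:clock}(iii), $g_3=O(\zeta)$ on reset intervals and $g_1=O(\zeta)$ on run intervals. We treat such a gate as zero and absorb its terms into the perturbation. The other gate is at least $1.8^K\ge K$ during all but the last $10$ time units of phase $j$. Both gates are always at most $3^K$.

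\emph{Tracking.} On a run interval let $\tau=\lambda\int g_3$, integrated from the start of the interval. Since $r(\hat x)=0$, the path $\hat x(\tau)$ solves $x'=\lambda g_3f(x)+\varepsilon r(x)$ exactly. We claim that, a time $T$ into the interval,
\begin{equation}\label{eq:track}
|x-\hat x(\tau)|\le Ce^{\kappa T}\bigl(|x_{\rm start}-x^0|+\zeta T\bigr).
\end{equation}
In general, choose $\lambda$ so that $\lambda3^Kf$ has Lipschitz constant at most $\kappa/2$ on the cube of side $[-3,3]$. Then \eqref{eq:track} follows from \eqref{eq:onesided} and Gronwall's inequality.

In the tame case take $\lambda=1$. There is an inner product in which $\langle v,Df\,v\rangle\le3^{-K}\frac\kappa2\langle v,v\rangle$ on some ball of radius $2R_0$ about $x^*$. Choose $\varepsilon$ so that $\varepsilon r$ has Lipschitz constant at most $\kappa/2$ on the cube, in this norm. There is a constant $\tau_0$ such that $\hat x(\tau)$ is within $R_0$ of $x^*$ for $\tau\ge\tau_0$. While $\tau\le\tau_0$, the term $g_3f$ amplifies errors by a bounded factor. Afterwards errors grow at rate at most $\kappa$, as long as they are below $R_0$. Once the resulting bound exceeds $R_0$, \eqref{eq:track} holds with a larger $C$ because both paths are bounded.

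\emph{The cycle.} Let $R=CE(c_0\lambda Km)$, with $C$ from Lemma~\ref{lem:sphere}. As $m$ is large, $R\le\frac12$. Each of the next five steps adds $O(m\zeta)$ to the error and multiplies it by at most $Ce^{8B\kappa m}$. So all distances called small below are $O(e^{\chi m}\zeta)$.
\begin{enumerate}
\item At the end of a reset interval, $|x-x^0|$ is small. This is \eqref{eq:hold} with $S=\{x^0\}$ and $\int g_1\ge K(m-10)$.
\item In the following run interval, $|x-\hat x(\tau)|$ is small by \eqref{eq:track}. After the midpoint of its central phase we have $\tau\ge\lambda Km/2$, so $\dist(a,S_R)$ is small.
\item After that midpoint, $\int g_3\ge K(m/2-10)$. By \eqref{eq:hold}, $\dist(z,S_R)$ is small at the end of the run interval and throughout the next reset interval.
\item By \eqref{eq:hold} again, $\dist(y,S_R)$ is small at the end of that reset interval.
\item From then on, the gate of $y$ is open only in reset intervals. In these, $\dist(z,S_R)$ is small by steps 1--3 applied to the preceding cycle. So $\dist(y,S_R)$ stays small until the end of phase $k$.
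\end{enumerate}
Start with the reset interval $I_j$ for which $k-11\le j\le k-8$. Then $|y_1-\beta|\le4R+O(e^{\chi m}\zeta)$ during phases $k-1$ and $k$. Integrating the equation for $o$ over the last $m$ time units finishes the proof.
\end{proof}

\subsection{Stage 4: Converting Inward Systems to Deterministic Protocols}
The usual reduction to degree two introduces variables for products, and these must be initialized correctly. Here each agent holds several samples of each variable, and the samples become independent of their own accord.

\begin{construction}\label{con:protocol}
Let $G$ be any inward polynomial field on $\R^n$ with rational coefficients, and let $d\ge\deg G$. For an array $\sigma\in\{-2,2\}^{n\times d}$, let $\bar\sigma\in\R^n$ be its vector of row averages. Obtain $\hat G(\sigma)$ from $G$ by replacing, in each monomial, the power $w_i^j$ with the average of all products of $j$ entries in distinct positions of row $i$.

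If the entries are independent and those in row $i$ have mean $w_i$, then $\EE\hat G(\sigma)=G(w)$. Comparing sampling with and without replacement gives $\hat G(\sigma)=G(\bar\sigma)+O(1/d)$. Fix $d$ so large that $\bar\sigma_i\hat G_i(\sigma)<0$ whenever row $i$ is constant. Then, for a small rational $0<h\le1/200$,
\[
\nu(\sigma):=\bar\sigma+h\hat G(\sigma)\in[-2,2]^n\quad\text{for all }\sigma.
\]

The intended update of $\sigma$ on meeting $\tilde\sigma$ is as follows. Select at most one position $(i,j)$, each with probability $p_0$, and redraw that entry from $\{-2,2\}$ with mean $\nu_i(\tilde\sigma)$.

To perform it with coins, let $A$ be a common denominator of all the numbers $(2+\nu_i(\tilde\sigma))/4$. Choose $l$ with $2^l\ge And$ and put $p_0=A/2^l$. Assign to the positions disjoint ordered blocks of $A$ strings from $\{-1,1\}^l$. If $\rho$ is in the block of $(i,j)$, obtain $F(\sigma,\tilde\sigma,\rho)$ from $\sigma$ by setting $\sigma_{ij}=2$ for the first $A(2+\nu_i(\tilde\sigma))/4$ strings of the block, and $\sigma_{ij}=-2$ for the others. If $\rho$ is in no block, let $F(\sigma,\tilde\sigma,\rho)=\sigma$.

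The states of the protocol are the pairs $(\sigma,\rho)$. An initiator $(\sigma,\rho)$ and a responder $(\tilde\sigma,\tilde\rho)$ become, respectively,
\[
\bigl(F(\sigma,\tilde\sigma,\tilde\rho),\,(1,\rho_1,\dots,\rho_{l-1})\bigr)
\quad\text{and}\quad
\bigl(F(\tilde\sigma,\sigma,\rho),\,(-1,\tilde\rho_1,\dots,\tilde\rho_{l-1})\bigr).
\]
Thus each agent records its own roles and uses its partner's record as coins.
\end{construction}

Regard a configuration $\mu$ as the law of a random state, and put $\bar w=\EE_\mu\bar\sigma$. The \emph{defects} of $\mu$ are the numbers
\[
\omega_{\sigma^*,T}=\EE_\mu\Bigl[\mathbf 1[\sigma=\sigma^*]\prod_{i\in T}\rho_i\Bigr],
\qquad
\omega_S=\EE_\mu\sigma_S-\bar w_S.
\]
Here $\sigma^*$ is an array, $T\subseteq\{1,\dots,l\}$ is nonempty, $S$ is a nonempty set of positions, $\sigma_S=\prod_{(i,j)\in S}\sigma_{ij}$ and $\bar w_S=\prod_{(i,j)\in S}\bar w_i$. Let $\omega$ be the vector of all defects. By Fourier inversion, $\mu$ is a polynomial function of $(\bar w,\omega)$. We have $\omega=0$ exactly when all entries and coins are independent, the coins are fair, and the entries of row $i$ have mean $\bar w_i$.

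\begin{convention}
From now on the unit of time is $1/(2p_0h)$ units of parallel time. This changes only the constants in the Main Theorem.
\end{convention}

\begin{lemma}\label{lem:defect}
The defects can be ordered so that, uniformly on $\Delta$, the balance equation gives
\[
\bar w'=G(\bar w)+O(|\omega|),\qquad
\omega_j'=-\gamma_j\omega_j+O\Bigl(\sum_{i<j}|\omega_i|\Bigr),
\]
with constants $\gamma_j\ge200$.
\end{lemma}

\begin{proof}
For a function $\varphi$ of the state, $(\EE_\mu\varphi)'=(\EE\varphi(\text{new state})-\EE_\mu\varphi)/(p_0h)$. Here the agent and its partner are independent samples from $\mu$, and the agent's role is an independent fair sign. The new array does not depend on the role.

For the function defining $\omega_{\sigma^*,T}$, the new expectation is therefore $0$ if $1\in T$. Otherwise it is
\[
\sum_\sigma\omega_{\sigma,T-1}\,\PP\bigl(F(\sigma,\tilde\sigma,\tilde\rho)=\sigma^*\bigr).
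\]
List these coin defects first, in increasing order of $\min T$. They satisfy the claim with rate $1/(p_0h)$.

Replacing the partner's coins by independent fair ones changes expectations by at most a constant times the size of the coin defects. Up to such errors,
\[
(\EE_\mu\sigma_S)'=\frac1h\sum_{(i,j)\in S}\bigl(\EE_\mu\nu_i\cdot\EE_\mu\sigma_{S\setminus\{(i,j)\}}-\EE_\mu\sigma_S\bigr).
\]
Averaging over the singletons of a row gives $\bar w_i'=(\EE_\mu\nu_i-\bar w_i)/h=\EE_\mu\hat G_i$, up to the same errors. This is $G_i(\bar w)+O(|\omega|)$. By the product rule, the numbers $\bar w_S$ satisfy the same displayed equations as the numbers $\EE_\mu\sigma_S$. Subtract, and list the $\omega_S$ by increasing $|S|$. They satisfy the claim with rate $|S|/h$.
\end{proof}

Write $L=\log N$, and fix $0<\eta\le\frac1{10}$.

\begin{theorem}\label{thm:simulate}
There is a constant $C$ such that, with
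\[
\delta(t)=C\bigl(e^{-100t}+N^{-1/2+\eta}\bigr),
\]
the following holds from every initial configuration with probability at least $1-CN^{-\eta}$. There is a Lipschitz path $w$ such that, on $[0,L^2]$,
\[
|\omega(\mu^N)|\le\delta(t),\qquad|w-\bar w(\mu^N)|\le N^{-1/2+\eta},\qquad|w'-G(w)|\le\delta(t).
\]
For $N=\infty$ this holds for all $t\ge0$, with $w=\bar w$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:kurtz}, the martingales $M^{\bar w}$ and $M^\omega$ are at most $N^{-1/2+\eta}$ in norm on $[0,L^2]$, except with probability $CL^2N^{-2\eta}$. On this event $\omega_j-M^{\omega_j}$ is Lipschitz, with derivative
\[
-\gamma_j(\omega_j-M^{\omega_j})+O\Bigl(\sum_{i<j}|\omega_i|+N^{-1/2+\eta}\Bigr).
\]
Induction on $j$ gives the bound on $\omega$. Now take $w=\bar w(\mu^N)-M^{\bar w}$.
\end{proof}

\subsection{Analysis of the Protocol}\label{sec:analysis}
We first bound the time spent near an unstable equilibrium. It matters that the factor $4$ below is absolute. The protocol depends on $\varepsilon$, and $\varepsilon$ has to be chosen from a bound on the phase lengths.

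\begin{lemma}\label{lem:escape}
Let $\mu^*$ be a hyperbolic equilibrium of the balance equation of a protocol, in the relative interior of $\Delta$. Suppose that it has unstable eigenvalues, and that all of them have real part greater than $\frac12$. Then $\mu^*$ has a neighborhood $U$ such that, from every initial configuration,
\[
\PP\bigl(\mu^N(t)\in U\text{ for all }t\le4L\bigr)\le CN^{-c}.
\]
\end{lemma}

\begin{proof}
In stable and unstable linear coordinates $(v_s,v_u)$, the local stable manifold is a smooth graph $v_u=\psi(v_s)$ with $D\psi(0)=0$. Put $\varphi=v_u-\psi(v_s)$. The function $D\varphi\cdot b$ vanishes where $\varphi$ does. So $D\varphi\cdot b=H(\mu)\varphi$, where $H$ is continuous and $H(\mu^*)$ is the unstable block of the Jacobian. For a suitable inner product and a small $U$ we get $\langle\varphi,D\varphi\cdot b\rangle\ge\frac12|\varphi|^2$.

Some rule has a jump vector outside the kernel of $D\varphi(\mu^*)$. Otherwise $D\varphi(\mu^*)\,b$ would vanish identically, and differentiating would give $H(\mu^*)=0$. Since $\mu^*$ is interior, for small $U$ this rule fires at rate at least $cN$ and changes $\varphi$ by at least $c/N$.

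Let $W=N|\varphi|^2+W_0$, where $W_0\ge1$ is a constant. A jump $J\varphi$ of $\varphi$ causes the jump $JW=2N\langle\varphi,J\varphi\rangle+N|J\varphi|^2$. After shrinking $U$, we have on $U$, for large $N$,
\begin{gather*}
\cL W\ge N|\varphi|^2-C|\varphi|+2c_1\ge W-W_0+c_1,\\
|JW|\le C,\qquad\sum_{\text{jumps}}\text{rate}\cdot(JW)^2\le C(W-W_0+1/N),
\end{gather*}
where $0<c_1\le1$ and $C$ do not depend on $W_0$. Fix $W_0$ large. Taylor's formula gives, for $0<\vartheta\le1$ and large $N$,
\[
\cL W^{-\vartheta}\le-\tfrac\vartheta2\,W^{-\vartheta-1}(W-W_0+c_1).
\]
In particular,
\[
\cL W^{-1}\le-\frac{c_1}{2W_0}W^{-1},\qquad
\cL W^{-\vartheta}\le-\frac\vartheta2W^{-\vartheta}+\frac{\vartheta W_0}2W^{-1}.
\]
Take $\vartheta=c_1/(W_0(W_0+1))$ and $V=W^{-\vartheta}+W^{-1}$. Then $\cL V\le-\frac\vartheta2V$ on $U$. Hence $e^{\vartheta t/2}V$, stopped on leaving $U$, is a supermartingale. Since $(CN)^{-\vartheta}\le V\le2$ on $U$, the probability in question is at most $2(CN)^\vartheta e^{-2\vartheta L}\le CN^{-\vartheta}$.
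\end{proof}

\paragraph{The protocol.}
Let $B=10^{50}$, $\chi=\eta$ and $K\ge1$. Take $\lambda,\varepsilon$ from Lemma~\ref{lem:restart}, and apply Construction~\ref{con:protocol} to the field $G$ of Stage 3. Mark the states in which the first entry of row $o$ equals $2$. Then
\begin{equation}\label{eq:readout}
Y^N=(2+\bar w_o)/4+O(|\omega|).
\end{equation}

The four clock rows and the coins are updated without reference to the other rows. They form a protocol of their own, the \emph{clock protocol}, to which Lemma~\ref{lem:defect} also applies. Each equilibrium $u^*$ of \eqref{eq:clock} gives an interior equilibrium $(\bar w,\omega)=(u^*,0)$ of the clock protocol. The manifold $\{\omega=0\}$ is invariant and carries the flow \eqref{eq:clock}. Its tangent space is the kernel of $D\omega$, because $\mu$ is a smooth function of $(\bar w,\omega)$. By the triangular form in Lemma~\ref{lem:defect}, the transverse eigenvalues are among the $-\gamma_j$. So Lemma~\ref{lem:escape} applies to each of these equilibria.

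Take a union bound over these equilibria and over integer starting times up to $L^2$. We obtain constants $c_*,\bar t>0$ such that, for large $N$ and with probability $1-O(N^{-c})$, the conclusion of Theorem~\ref{thm:simulate} holds and the clock part $u$ of the path $w$ satisfies:
\begin{itemize}
\item[$(*)$] In every subinterval of $[\bar t,L^2]$ of length $5L$, there is a time at which $u$ is farther than $c_*$ from all equilibria of \eqref{eq:clock}.
\end{itemize}
We call this the \emph{typical event}, and we take $\bar t$ so large that $\delta(\bar t)\le\delta_0$. Suppose that $u$ is in $\Omega$ at some time after $\bar t$. By $(*)$ and Lemma~\ref{lem:clock}(i), no later stay in a cap lasts more than $5L+C$. Thus, from then on and within $[\bar t,L^2]$,
\begin{equation}\label{eq:upper}
\text{a new phase begins in every interval of length }6L.
\end{equation}

\begin{theorem}\label{thm:every}
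From every initial configuration and for every $t\ge CL$, with probability at least $1-CN^{-c}$,
\[
|Y^N(t)-\alpha|\le C\Bigl(E(c_0\lambda KL/6)+N^{\eta/6}\bigl(N^{-1/2+\eta}+N^{-K/24}\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large and that the typical event occurs. For $t\ge L$ we have $\delta(t)\le CN^{-1/2+\eta}\le N^{-1/3}$.

Suppose that $u$ stays outside $\Omega$ during an interval of length $6L$ in $[L,L^2]$. By $(*)$ and the bound on its speed, $u$ spends time at least $c$ at distance at least $c_*/2$ from all equilibria. There $|\nabla\Lambda|\ge c$, since all critical points outside $\Omega$ are equilibria. By \eqref{eq:lyap}, $\Lambda$ falls during the interval by at least $c-CLN^{-1/3}$. As $\Lambda$ is bounded, $u$ lies in $\Omega$ from time $C_1L$ on, for some constant $C_1\ge1$.

By \eqref{eq:upper} and Lemma~\ref{lem:clock}(ii), phases that begin after time $(C_1+7)L$ have lengths in $[L/6,6L]$. Lemma~\ref{lem:restart} with $m=L/6$, together with \eqref{eq:readout}, gives the bound at time $T=(C_1+100)L$. The estimate is uniform in the initial configuration. For $t>T$, apply it from the configuration at time $t-T$.
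\end{proof}

\begin{theorem}\label{thm:joint}
The protocol has property (b) of the Main Theorem.
\end{theorem}

\begin{proof}
We allow $N=L=\infty$. Since $63/200<2/5\le\frac12-\eta$, we can enlarge $\bar t$ so that, for large $N$, the quantity $e^{63t}\delta(t)$ is below any prescribed positive constant on $[\bar t,L/200]$. We have $|u_i|'\ge-62|u_i|-\delta(t)$. So on that interval each of the five conditions
\begin{equation}\label{eq:good}
u(t)\in\Omega,\qquad|u_i(t)|>e^{-63t}\quad(i=1,2,3,4)
\end{equation}
remains true once it is true. Let $\cG$ be the set of initial configurations from which the balance equation satisfies all five at some time $t\ge\bar t$. This set is open.

\emph{The complement of $\cG$ is null.} Outside $\cG$, one of the five conditions fails at all $t\ge\bar t$. Suppose that the first one does. Then \eqref{eq:lyap} gives $\int|\nabla\Lambda|^2<\infty$, so $\nabla\Lambda(u(t))\to0$. Thus $u$ converges to one of the finitely many critical points outside $\Omega$. Otherwise $u$ enters $\Omega$ and some $u_i$ tends to $0$. Then $u$ eventually stays in one cap, and by Lemma~\ref{lem:clock}(i) it converges to some $\pm\be_j$. In both cases the configuration of the clock protocol lies on the stable manifold of one of finitely many unstable hyperbolic equilibria. These manifolds are null sets. So are their preimages under the linear projection onto clock configurations.

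\emph{Phase lengths.} Let $\cK\subset\cG$ be compact. There is a time $t^*\ge\bar t$ at which \eqref{eq:good} holds with a uniform margin for all solutions starting in $\cK$. By \eqref{eq:kurtz}, it also holds for finite $N$, together with the typical event, except with probability $C_\cK N^{-c}$. Assume both.

If $t^*\le t_k\le L/200$, Lemma~\ref{lem:clock}(i) gives
\[
e^{-63t_k}<|u_{k+1}(t_k)|\le C\bigl(e^{-T_k/2}+\delta(t_k)\bigr).
\]
With $\bar t$ large, it follows that the phase ends and that $T_k\le127t_k$. The same argument shows that some phase begins in $[t^*,128t^*]$. Together with \eqref{eq:upper}, we get $T_k\le1200\min\{t_k,L\}$, and so $t_{k+1}\le1201t_k$.

For large $t_k$ there is therefore an entry time $t_j\in[t_k/2500,\,t_k/2]$. Apply Lemma~\ref{lem:clock}(ii) from time $t_j$, where $\delta(t_j)\le C(e^{-t_k/25}+N^{-2/5})$. For large $t_k$ and $N$ we obtain
\[
\tfrac1{100}\min\{t_k,L\}\le T_k\le1200\min\{t_k,L\}.
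\]

\emph{The error.} Let $t\le(C_1+100)L$ be a large time in phase $k$, and put $m=\min\{t_{k-12},L\}/100$. Then $m\ge c\min\{t,L\}$. Phases $k-12,\dots,k+2$ have lengths in $[m,Bm]$, because $100\cdot1200\cdot1201^{14}<B$. During these phases $\delta\le Ce^{-m}$. Since $\chi\le\frac1{10}$, Lemma~\ref{lem:restart} and \eqref{eq:readout} give
\[
|Y^N(t)-\alpha|\le CE(c\min\{t,L\}).
\]
Later times are covered by Theorem~\ref{thm:every}. Bounded $t$, bounded $N$, and the exceptional probability are absorbed into $C_\cK$, because $E(s)\ge e^{-s}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (a) and (b) are Theorems~\ref{thm:every} and~\ref{thm:joint} with $K=1$ and $\eta=\frac1{10}$. For (c), take $\lambda=1$ and $K\ge12$ so large that $E(c_0KL/6)=O(N^{-1/2})$. This is possible because $E$ decays exponentially and $c_0$ does not depend on $K$. The error in Theorem~\ref{thm:every} is then $O(N^{-1/2+2\eta})$, where $\eta$ is as small as we please.

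The set $\cG$ contains rational points with positive coordinates, so (b) shows that $\alpha$ is LPP-computable. With (a) and Lemma~\ref{lem:class}, this proves that the classes coincide. The lower bounds are Lemma~\ref{lem:lower}.

It remains to treat an algebraic $\alpha\in(0,1)$, with minimal polynomial $P$. Let $\psi$ be a rational affine map of $[-2,2]$ onto a subinterval of $(0,1)$ that has $\alpha$ in its interior and contains no other root of $P$. For the right choice of sign, the system
\[
v'=\pm P(\psi(v)),\qquad o'=4\psi(v)-2-o
\]
is inward. With $\psi(v^*)=\alpha$, it satisfies $(v-v^*)v'\le-c(v-v^*)^2$ on a neighborhood of $[-2,2]$. Apply Construction~\ref{con:protocol} and mark states as before. Theorem~\ref{thm:simulate} gives $\EE|Y^N(t)-\alpha|\le C(e^{-ct}+N^{-c})$ from every configuration for $t\le L^2$. By the Markov property the same holds for all $t$. So this protocol self-stabilizes in any time $T_N\to\infty$.
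\end{proof}

\begin{corollary}
Every real-time computable number in $[0,1]$ is computed from every initial configuration in time $O(\log N)$ with error $O(N^{-c})$. For $\pi/4$, $1/e$ and Catalan's constant, the error can be made $O(N^{-1/2+\eta})$ for any $\eta>0$.
\end{corollary}

\begin{proof}
The first claim is (a). For the second we need tame GPACs. The system
\[
x_1'=x_3(1-x_2),\qquad x_2'=1-x_2,\qquad x_3'=-2x_2x_3^2(1-x_2),
\]
started at $(0,0,1)$, has $x_2=1-e^{-t}$, $x_3=1/(1+x_2^2)$ and $x_1=\arctan x_2\to\pi/4$. The system $x_1'=-x_1x_2$, $x_2'=-x_2$, started at $(1,1)$, computes $1/e$. The system of \cite{HH} for Catalan's constant is
\[
x_1'=x_2(1-x_4),\quad x_2'=x_3-x_2,\quad x_3'=-x_3,\quad x_4'=-2x_3^2(1-x_4)^2,
\]
started at $(0,0,1,\frac12)$. All three converge exponentially, and at their limits all eigenvalues are $0$ or $-1$.
\end{proof}

\begin{corollary}\label{cor:one}
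If a bounded GPAC computes $\alpha\in(0,1)$ with error function $E$, then $\alpha$ is LPP-computable by a deterministic protocol with one marked state, with $|Y^\infty(t)-\alpha|\le CE(ct)$.
\end{corollary}

\begin{proof}
Choose a rational $0<s<1-\alpha$. Let a proportion $s$ of the agents, the workers, run our protocol for $\alpha/(1-s)$ from a rational point of $\cG$. Let $Z(t)$ be the marked mass of that protocol when run alone. Every other agent is in one of two new states, Yes and No. On meeting a worker it becomes Yes if the worker's state was marked, and No otherwise. The worker is unchanged, and so are two non-workers that meet. Now mark only Yes. In parallel time its mass satisfies $Y'=2s\bigl((1-s)Z(st)-Y\bigr)$, and the claim follows from (b).
\end{proof}

\begin{remark}
One marked state, deterministic rules and self-stabilization cannot always be had together. If $\alpha<1$, the configuration in which all agents are marked is not absorbing. So every meeting of two marked agents lowers the marked count. The drift of $Y^N$ in parallel time is then at most $-(Y^N)^2+2(1-Y^N)+O(1/N)$. Its expectation tends to $0$ as $t\to\infty$, which forces $\alpha\le\sqrt3-1<\pi/4$.
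\end{remark}

\section{Conclusion and Discussion}\label{sec:concl}
Computing transcendental numbers with population protocols requires neither prescribed initial proportions nor a particular order of limits. Once initialization is dropped, algebraic and transcendental numbers differ in the time they need. The former are reached in any time tending to infinity, and the latter need time $\Theta(\log N)$.

The class of numbers and the order of the time are now determined, but the accuracy is determined only in part. We reach every exponent below $\frac12$ for tame GPACs. For a general real-time GPAC we obtain only some positive exponent, because the GPAC may amplify noise faster than its output converges. We do not know whether every real-time computable number admits error $N^{-1/2+\eta}$ in logarithmic time, or whether any transcendental number admits error $O(N^{-1/2})$.

For transcendental $\alpha$, the exceptional set in part (b) cannot be empty, since it contains an algebraic equilibrium. It is open whether it can be confined to the boundary of the simplex. Finally, our constants and state sets are very large, and a small self-stabilizing protocol for $\pi/4$ remains to be found.

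\end{document}
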